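\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bj}{\mathbf j}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous Liaison of Licci Ideals]
{Homogeneous Liaison of Licci Ideals: Minimal Generators and Minimal Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 14M06, 17B67}

\begin{abstract}
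Huneke, Migliore, Nagel and Ulrich constructed, for each $n\geq 28$, a
set of $n$ points in $\PP^3$ that is homogeneously licci but cannot be
taken to a complete intersection by links of least degree. We determine
the exact range: such a set exists if and only if $n\geq 10$. We also
prove that the failure disappears when least degree is replaced by
minimal generation. In a polynomial ring over an infinite field, every
homogeneous ideal that is licci at the irrelevant maximal ideal can be
linked to a complete intersection by homogeneous regular sequences, each
belonging to a minimal generating set of the ideal being linked. In
particular, a homogeneous ideal of any height is licci if and only if it
is homogeneously licci.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_0,\ldots,x_d]$ be a standard graded polynomial ring over an
infinite field, with homogeneous maximal ideal $\m$. Ideals $I$ and $J$
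of a Gorenstein ring are {\it linked} by a complete intersection $C$ if
$C:I=J$ and $C:J=I$. An ideal is {\it licci} if finitely many links
take it to a complete intersection. For a homogeneous ideal $I\subset S$
there are three versions of this notion. We call $I$ {\it licci} if
$I_\m$ is licci in $S_\m$, and {\it homogeneously licci} if a complete
intersection can be reached using regular sequences of forms. We call
$I$ {\it minimally homogeneously licci} if, in addition, every link can
be taken to be a {\it minimal link}, meaning that its forms have the
least degrees available in the ideal being linked.

The three notions agree in height two, by Gaeta's theorem, and for
Gorenstein ideals of height three \cite{MN}. The first two agree for
$\m$-primary monomial ideals \cite{HU07}. Huneke, Migliore, Nagel and
Ulrich \cite{HMNU} showed that the last two differ in general, by
producing sets of $n$ points in $\PP^3$ for all $n\geq 28$. They stated
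without proof that $28$ can be lowered to $10$, and left open what the
best bound is. Keyton \cite{Ke} later showed that even Chong's weaker
requirement of sequentially bounded degrees \cite{Ch} can fail, and
Boocher \cite{Bo} showed that graded Betti numbers do not detect the
licci property. Two further questions are raised in \cite{HMNU}. Does
allowing inhomogeneous links enlarge the linkage class? Can a
homogeneously licci ideal always be linked to a complete intersection
using only minimal homogeneous generators?

In this paper we find the best bound, and we settle both questions for
the class of a complete intersection. Theorem~\ref{main} says that
{\it every licci homogeneous ideal is homogeneously licci, by links that
use only minimal homogeneous generators}. There is no restriction on the
height or the characteristic. This is the graded form of the local
theorem of Huneke and Ulrich \cite[2.5]{HU88}. Theorem~\ref{ten} says
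that {\it a subscheme of $\PP^d$ of codimension three and degree $n$
that is homogeneously licci, but not minimally homogeneously licci,
exists if and only if $n\geq 10$}. The examples are those of \cite{HMNU}
with smaller parameters; the main point is that there are none of degree
at most nine.

In Section 2 we encode a licci homogeneous ideal by a homogeneous vector
in a representation of a Kac--Moody algebra. The dictionary between
links and this representation is due to Guerrieri, Ni and Weyman
\cite{GNW1,GNW2}, who use it to classify licci ideals of height three in
characteristic zero and conjecture a classification in every height. We
prove directly the part of the dictionary that we need. The outcome is a
homogeneous chain from $I$ to the unit ideal, but its linking sequences
need not be regular. In Section 3 we move the chain until they are. The
reduction to rank two used there is in the spirit of the connectedness
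theorem of M\"uhlherr and Ronan for twin buildings \cite{MR}. Section 4
treats $\m$-primary ideals of colength at most nine, and Section 5
deduces the bound.

We write $\mu(I)$ for the minimal number of generators of $I$,
$\type(I)$ for the Cohen--Macaulay type of its quotient, and
$I_{\leq j}$ for the ideal generated by its forms of degree at most $j$.
The unit ideal has infinite height. The {\it minimal degrees} of a
homogeneous ideal $I$ of height $c$ are the numbers
$d_i=\min\{j\mid \hgt I_{\leq j}\geq i\}$, $1\leq i\leq c$. There is a
regular sequence of these degrees in $I$, and any such sequence is part
of a minimal generating set.

We use the following standard facts freely (see \cite{PS,HU87}). Let
$C\subset I$ be a complete intersection and a Cohen--Macaulay ideal of
the same height in a Gorenstein local ring $A$, and put $J=C:I$. Then
$J$ is Cohen--Macaulay or the unit ideal, $C:J=I$, and
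$J/C\cong\omega_{A/I}$. The formation of $J$ commutes with reduction by
a sequence that is regular on $A$ and on $A/C$. Hence a deformation of a
licci ideal is licci. The licci property also passes to flat local
extensions and to localizations at primes containing the ideal.

\section{Links and Highest Weight Vectors}

In this section we attach a homogeneous vector to each licci homogeneous
ideal. We first set up the notation; see \cite{Ka}, \cite[Chapter 7]{Ma}
and \cite{St} for background.

Fix $c\geq 2$ and $r,t\geq 1$. Consider the tree consisting of a path
$\xi_1,\ldots,\xi_{c-1}$ and two paths $\eta_1,\ldots,\eta_r$ and
$\zeta_1,\ldots,\zeta_t$, with $\eta_1$ and $\zeta_1$ both joined to
$\xi_{c-1}$. Its Kac--Moody algebra over $\mathbb Q$ has Chevalley
generators $E_i,F_i$, simple roots $\alpha_i$, and Weyl group $W$
generated by reflections $s_i$. Let $\omega$ be the fundamental weight
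of $\xi_1$. In the irreducible module of highest weight $\omega$, let
$V$ be the lattice generated from a highest weight vector $v_0$ by the
divided powers of the $F_i$. It is stable under the divided powers of
the $E_i$ as well. It is the direct sum of its weight spaces, which are
free of finite rank, and of rank one for weights in $W\omega$.

For a commutative ring $A$ and $a\in A$, the operators
$u_i^+(a)=\exp(aE_i)$ and $u_i^-(a)=\exp(aF_i)$ act on
$V_A=V\otimes A$. Let $\cO(A)$ be the orbit of $v_0$ under the group
they generate. A path with $m-1$ vertices in the tree gives an action of
$\SL_m(A)$ on $V_A$, in which $u_i^+(a)$ and $u_i^-(a)$ are upper and
lower elementary matrices. If $A$ is local, this action preserves
$\cO(A)$. We write $L_i(A)$ for the copy of $\SL_2(A)$ at the vertex $i$
and set
$n_i=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in L_i(A)$.
It carries the weight $\lambda$ to $s_i\lambda$. For $i\neq j$ the
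operators $u_i^+(a)$ and $u_j^-(b)$ commute.

The weights $\omega-\sum m_i\alpha_i$ that involve no $\zeta_l$ make up
the standard representation of $\SL_{c+r}$, with basis
$v_0,F_{\xi_1}v_0,F_{\xi_2}F_{\xi_1}v_0,\ldots$. Denote the
corresponding coordinates of $v\in V_A$ by
$f_1,\ldots,f_c,g_1,\ldots,g_r$. In the same way the weights that
involve no $\eta_l$ give coordinates $f_1,\ldots,f_c,h_1,\ldots,h_t$. We
call $(f,g,h)$ the {\it frame} of $v$ and put
$$I(v)=(f,g),\qquad J(v)=(f,h).$$
The groups $\SL_{c+r}$ and $\SL_{c+t}$ act on the columns $(f,g)$ and
$(f,h)$ by matrix multiplication. Thus each $L_i(A)$ preserves $I(v)$ or
$J(v)$. It acts on one pair of consecutive entries of the frame and
fixes the other entries, except that $L_{\eta_1}(A)$ may alter $h$ and
$L_{\zeta_1}(A)$ may alter $g$.

A lower elementary matrix in one of the two groups adds a multiple of
some $f_j$ to a later entry of the frame. Since it lowers weights, it
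leaves the rest of the frame alone. We call a composite of such
operations a {\it correction}. We may also multiply the entries of the
frame by arbitrary units without leaving $\cO(A)$. Indeed, for units
$b,b_i$, multiplication of each weight space $\omega-\sum m_i\alpha_i$
by $b\prod b_i^{m_i}$ preserves $\cO(A)$.

Statements about $\eta_1$ and $h$ below have mirror images for $\zeta_1$
and $g$.

\begin{lemma}\label{quadric}
Let $v\in\cO(A)$ and $\gamma\in L_{\eta_1}(A)$, and let $(f,g,h)$ and
$(f',g',h')$ be the frames of $v$ and $\gamma v$. Then for all $l$,
$$f_ch'_l\equiv f'_ch_l \pmod{(f_1,\ldots,f_{c-1})}.$$
\end{lemma}

\begin{proof}
The elements $n_{\zeta_2},\ldots,n_{\zeta_t}$ commute with $\gamma$ and
permute the $h_l$ up to sign, so we may take $l=1$. The vertices
$\xi_1,\ldots,\xi_{c-1},\eta_1,\zeta_1$ form a diagram $D_{c+1}$. The
weights involving only these vertices make up its vector representation,
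with coordinates $f_1,\ldots,f_c,g_1,h_1,m,f_{c-1}^*,\ldots,f_1^*$ and
invariant quadratic form
$$q=f_cm-g_1h_1+\sum_{j<c}\pm f_jf_j^*.$$
Here $\gamma$ acts on $(f_c,g_1)$ and on $(h_1,m)$ by the same matrix.
Extend the associated bilinear form by zero on the other weight spaces.
It kills every monomial in the $F_i$ applied to $v_0\otimes v_0$, and
hence the submodule of $V_{\mathbb Q}\otimes V_{\mathbb Q}$ generated by
that vector. So $q$ vanishes on $\cO(\mathbb Q[T_1,\ldots,T_N])$. This
is a family of polynomial identities over $\mathbb Z$, so $q$ vanishes
on $\cO(A)$. Finally,
$f_ch_1'-f_c'h_1=\gamma_{12}(f_cm-g_1h_1)$.
\end{proof}

Let $A$ be a regular ring. We call $v\in\cO(A)$ {\it admissible} if
$\hgt(f_1,\ldots,f_j)\geq j$ for all $j\leq c$. Equivalently, each $f_j$
is a nonzerodivisor modulo its predecessors. A polynomial with a
nonzerodivisor among its coefficients is a nonzerodivisor. Hence, if $v$
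is admissible and $T$ is a new variable, then $u_i^{\pm}(T)v$ and
$u_i^+(T)n_iv$ are admissible over $A[T]$.

\begin{lemma}\label{link}
If $v\in\cO(A)$ is admissible, then $(f):I(v)=J(v)$ and
$(f):J(v)=I(v)$. Locally, each of $I(v)$ and $J(v)$ is Cohen--Macaulay
of height $c$ or is the unit ideal.
\end{lemma}

\begin{proof}
First let $v=u_{i_N}^{\pm}(T_N)\cdots u_{i_1}^{\pm}(T_1)v_0$ over
$A[T_1,\ldots,T_N]$. All partial products are admissible, and we use
induction on $N$, the case of $v_0$ being trivial. A factor at a vertex
other than $\eta_1,\zeta_1$ changes none of the three ideals. A factor
at $\eta_1$ preserves $I=I(v)$ and replaces $f_c,J$ by $f_c',J'$. Work
modulo $(f_1,\ldots,f_{c-1})$, where $f_c$ and $f_c'$ are
nonzerodivisors in $I$. We have $J=f_cI^{-1}$ by induction and
$f_cJ'=f_c'J$ by Lemma~\ref{quadric}. So $J'=f_c'I^{-1}=(f_c'):I$, and
the other assertions follow from the standard facts on links.

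An arbitrary $v$ arises by substituting $T_j=a_j$. If $v$ is admissible,
the $T_j-a_j$ form locally a regular sequence modulo the generic
$f_1,\ldots,f_c$. Therefore the link specializes.
\end{proof}

The {\it depth} of a nonzero vector of $V_k$ is the least value of
$\sum m_i$ for which it has a nonzero component of weight
$\omega-\sum m_i\alpha_i$. Corrections do not change the depth. The next
lemma is a form of the Birkhoff decomposition.

\begin{lemma}\label{depth}
If $v\in\cO(k)$ has positive depth, then some $n_iv$ has smaller depth.
\end{lemma}

\begin{proof}
Let $U$ be the group generated by all $u_j^-(a)$. For $j\neq i$, a
conjugate of $u_j^-(a)$ by $L_i(k)$ is either $u_j^-(a)$ itself or a
lower unitriangular matrix in $\SL_3(k)$. Hence
$L_i(k)U\subset UL_i(k)$. For $\lambda\in W\omega$, let $X_\lambda$ be
the set of nonzero vectors of weight $\lambda$. These are highest or
lowest weight vectors for $L_i(k)$, so the Bruhat decomposition of
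$\SL_2(k)$ gives $L_i(k)X_\lambda\subset UX_\lambda\cup UX_{s_i\lambda}$.
It follows that $v\in UX_\lambda$ for some $\lambda\in W\omega$, and
this $\lambda$ realizes the depth of $v$. As $\lambda\neq\omega$, it is
not dominant. Choose $i$ with $\langle\lambda,\alpha_i^\vee\rangle<0$.
Then $n_iv$ has a nonzero component of the higher weight $s_i\lambda$.
\end{proof}

We now bring in gradings. A {\it degree function} is an affine map
$\delta$ from $\omega+\sum\mathbb Z\alpha_i$ to $\mathbb Z$. Giving one
is the same as assigning arbitrary degrees to the entries of the frame.
Put $\delta_i=\delta(\lambda-\alpha_i)-\delta(\lambda)$, which does not
depend on $\lambda$. Let $A$ be a $\mathbb Z$-graded ring. The
{\it elementary $i$-moves} take a pair $(v,\delta)$ to
\begin{gather*}
(u_i^+(a)v,\delta)\ \text{ with }a\in A_{-\delta_i},\qquad
(u_i^-(a)v,\delta)\ \text{ with }a\in A_{\delta_i},\\
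(\gamma v,\delta)\ \text{ with }\gamma\in L_i(A_0)\text{ diagonal},
\qquad\text{or}\qquad (n_iv,\delta\circ s_i).
\end{gather*}
An {\it $i$-move} is a composite of elementary $i$-moves. Moves are
reversible, and a correction with homogeneous coefficients of the
appropriate degrees is a composite of moves. A {\it state} is a pair
obtained by moves from an {\it initial state}, that is, from a pair
$(v_0,\delta)$ with $\delta(\omega)=0$. In any state $(v,\delta)$, the
coordinates of $v$ of weight $\lambda$ are homogeneous of degree
$\delta(\lambda)$.

For the next lemma, take a polynomial ring over $k$ whose variables have
arbitrary integer degrees, and let $\n$ be the ideal of the variables.
Let $A$ be obtained by inverting the homogeneous elements outside $\n$,
all of which have degree zero. Every homogeneous ideal of $A$ is
contracted from $A_\n$. The ring $S$ is an example.

\begin{lemma}\label{homog}
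Let $v\in\cO(A_\n)$ be admissible. Suppose that its frame consists of
homogeneous elements of $A$, with degrees given by $\delta$. Then some
state $(w,\delta)$ over $A$ has the same frame.
\end{lemma}

\begin{proof}
We use induction on the depth of $v$ modulo $\n$, for all such rings $A$
at once. If the depth is zero, then $f_1$ is a unit of degree zero, and
we obtain $w$ from $f_1v_0$ by a homogeneous correction.

Otherwise choose $i$ by Lemma~\ref{depth}. Form $A'$ and $\n'$ by
adjoining a variable $T$ of degree $\delta_i$, and put
$\gamma=u_i^+(T)n_i$ and $\delta'=\delta\circ s_i$. Then $\gamma v$ is
admissible and has smaller depth modulo $\n'$. It suffices to find the
required state over $A'$, since we can then set $T=0$. If
$i\neq\eta_1,\zeta_1$, the frame of $\gamma v$ is homogeneous with
degrees given by $\delta'$. By induction it is the frame of a state
$(w',\delta')$, and $(\gamma^{-1}w',\delta)$ has the frame of $v$.

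By symmetry it remains to treat $i=\eta_1$. Let $(f',g',h')$ be the
frame of $\gamma v$, and set $\fa=(f_1,\ldots,f_{c-1})A'$. The entries
of $f'$ and $g'$ are homogeneous of the right degrees. By
Lemma~\ref{quadric}, $f_c'h_l$ lies in $(\fa,f_c)$ after localization,
and hence in $A'$. Write $f_c'h_l\equiv f_ch_l''$ modulo $\fa$, with
$h_l''$ homogeneous of degree $\deg h_l+\delta_i$. This is the degree
prescribed by $\delta'$. Cancelling $f_c$ gives $h_l'\equiv h_l''$
modulo $\fa A'_{\n'}$, so a correction of $\gamma v$ has frame
$(f',g',h'')$.

By induction this is the frame of a state $(w',\delta')$. The state
$(\gamma^{-1}w',\delta)$ has a frame $(f,g,\tilde h)$, and
Lemma~\ref{quadric} gives
$f_c'\tilde h_l\equiv f_ch_l''\equiv f_c'h_l$ modulo $\fa$. Thus
$\tilde h_l-h_l\in\fa$, and a homogeneous correction finishes the proof.
\end{proof}

\begin{prop}\label{state}
Let $I\subset S$ be a licci homogeneous ideal of height $c$ that is not
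a complete intersection. Put $r=\mu(I)-c$ and $t=\type(I)$. Let $(f,g)$
be a minimal homogeneous generating sequence of $I$ in which $f$ is a
regular sequence, and let $h$ be forms that minimally generate
$((f):I)/(f)$. Then $(f,g,h)$ is the frame of an admissible state over
$S$.
\end{prop}

\begin{proof}
By \cite[2.5]{HU88} there are ideals $I_\m=I_0,\ldots,I_N$ of $S_\m$,
the last a complete intersection, such that $I_{j+1}=C_j:I_j$ and $C_j$
is generated by a regular sequence that is part of a minimal generating
set of $I_j$. Put $C_N=I_N$ and $I_{N+1}=S_\m$. For $j<N$ we have
$\type(I_{j+1})=\mu(I_j)-c$ and $\mu(I_{j+1})-c\leq\type(I_j)$. So
$\mu(I_{j+1}/C_j)=\type(I_j)$ is at most $t$ for even $j$ and at most
$r$ for odd $j$.

We claim that for each $j$ there is $v\in\cO(S_\m)$ with $I_j=I(v)$ if
$j$ is even and $I_j=J(v)$ if $j$ is odd. For $j=N+1$ take $v_0$.
Suppose, say, that $j$ is even and $I_{j+1}=J(v)$. The generators of
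$C_j$ extend to a generating sequence of $I_{j+1}$ of length $c+t$. Over
a local ring, two generating sequences of the same length differ by an
invertible matrix. So after applying an element of $\SL_{c+t}(S_\m)$ and
rescaling, we may assume that the first $c$ entries of the frame of $v$
generate $C_j$. Then $I(v)=I_j$ by Lemma~\ref{link}. The claim follows
by descending induction.

Now take $v$ with $I(v)=I_\m$. In the same way we arrange that its frame
begins with the given $(f,g)$. Then $J(v)=(f):I_\m$. Using the group
$\SL_t$ of $\zeta_2,\ldots,\zeta_t$, a rescaling and a correction, we
make the rest of the frame equal to $h$. Lemma~\ref{homog} applies.
\end{proof}

\section{Homogeneous Linkage by Minimal Generators}

In this section all states are over $S$, and $c\leq d+1$. Each state is
joined to an initial state by moves. The states along the way need not
be admissible, because we set variables equal to zero in
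Lemma~\ref{homog}. We show that they can be chosen admissible.

Two states are {\it joined in} a set $\cG$ if they are the ends of a
sequence in $\cG$ whose consecutive terms differ by a move. A
{\it general $i$-move} applies $u_i^+(a)$ if $\delta_i\leq0$ and
$u_i^+(a)n_i$ if $\delta_i>0$, where $a$ is a general form of degree
$|\delta_i|$. We call $\cG$ {\it stable} if, for each of its states and
each $i$, a general $i$-move stays in $\cG$. We call $\cG$ {\it open} if
membership is a Zariski open condition in algebraic families of states
with fixed $\delta$.

\begin{lemma}\label{push}
Let $\cG'\subset\cG$ be sets of states, with $\cG'$ open and stable.
Suppose there is a vertex $i$ such that a general $i$-move takes each
state of $\cG$ into $\cG'$. Then two states of $\cG'$ that are joined in
$\cG$ are joined in $\cG'$.
\end{lemma}

\begin{proof}
Apply a general $i$-move to every term of a joining sequence. The new
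terms lie in $\cG'$, and two consecutive ones differ by a composite of
$i$-moves and $j$-moves for a single $j$. It is enough to join two such
states $p,p'$ in $\cG'$, and we may assume $j\neq i$.

The group $\langle s_i,s_j\rangle$ is a finite reflection group. Hence
the orbit of a degree function under it contains exactly one $\delta$
with $\delta_i,\delta_j\leq0$, and this is reached by repeatedly
reflecting at a vertex where the inequality fails. By stability we can
do so with general moves inside $\cG'$. We may therefore assume that
$p=(v,\delta)$ and $p'=(\gamma v,\delta)$ for this $\delta$, where
$\gamma$ lies in the group $L$ of matrices in $\SL_3(S)$, or in
$\SL_2(S)\times\SL_2(S)$, that are homogeneous for $\delta$. In the
first case this means that the $(a,b)$ entry has degree $e_a-e_b$, where
$e_1\geq e_2\geq e_3$ are the degrees of the three entries of the frame
being acted on. The second case is analogous. These matrices are block
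triangular with constant diagonal blocks, so $L$ is an irreducible
algebraic group over $k$.

The products of a lower unitriangular, a diagonal and an upper
unitriangular element of $L$ form a dense open subset. Factor the
unitriangular elements into elementary matrices. The coefficients of
their entries, together with the diagonal parameters, are coordinates on
this subset. Every factor is an elementary move except for those at the
two corners of $\SL_3$. Write the upper corner entry as a sum of terms
$b\,mm'$, one for each monomial, where $b\in k$ and $m,m'$ are monomials
of degrees $e_1-e_2$ and $e_2-e_3$. Substitute $b=b_1b_2$. The matrix
belonging to this term is then the commutator of the elementary moves
with entries $b_1m$ and $b_2m'$. The lower corner occurs only if
$e_1=e_3$, and is treated in the same way.

We have obtained a product of elementary moves that fix $\delta$ and
depend on parameters. At one value of the parameters every factor is the
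identity. Since $\cG'$ is open, on a nonempty open set of parameters all
partial products carry both $p$ and $p'$ into $\cG'$. The map
$(b_1,b_2)\mapsto b_1b_2$ is birationally a coordinate projection, so
the resulting products include all $k$-points of a dense open subset
$\Omega\subset L$. Choose a $k$-point $\beta\in\Omega\cap\Omega\gamma$.
Then $p$ and $p'$ are both joined in $\cG'$ to
$(\beta v,\delta)=((\beta\gamma^{-1})\gamma v,\delta)$.
\end{proof}

\begin{prop}\label{connect}
Every admissible state is joined to an initial state in the set of
admissible states.
\end{prop}

\begin{proof}
We construct a filtration of the states to which Lemma~\ref{push}
applies. Write $L_i=L_i(\bar k)$. Call a subspace $N\subset V_{\bar k}$
{\it good} if it is spanned by weight vectors and is stable under all
$u_j^-(a)$. For such $N$ put $N^i=\{v\mid L_iv\subset N\}\subset N$. The
products of a lower triangular matrix with some $u_i^+(a)$ are dense in
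$L_i$. Hence
\begin{equation}\label{finite}
v\notin N^i\quad\Longrightarrow\quad
u_i^+(a)v\in N\ \text{ for only finitely many }a\in\bar k,
\end{equation}
and the same holds for $u_i^+(a)n_iv$. In particular
$N^i=\{v\mid u_i^+(a)v\in N\text{ for all }a\}$. Since $u_i^+$ commutes
with $u_j^-$ for $j\neq i$, it follows that $N^i$ is good.

For words $\bj$ in the vertices, define good subspaces by
$N_\emptyset=\{f_1=0\}$ and $N_{i\bj}=(N_\bj)^i$. Let $M_n$ be the
intersection of the $N_\bj$ over all words of length less than $n$, with
$M_0=V_{\bar k}$. Then $L_iM_{n+1}\subset M_n$ for all $i$. Moreover,
\begin{equation}\label{low}
M_j=\{f_1=\cdots=f_j=0\}\qquad\text{for }1\leq j\leq c.
\end{equation}
Indeed, $f_j$ can be brought to the first position in $j-1$ steps.
Conversely, if $f_1,\ldots,f_j$ vanish at $v$, then $f_1,\ldots,f_{j-1}$
vanish on every $L_iv$.

For a state $p=(v,\delta)$ and a good subspace $N$, put
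$$Z_p(N)=\{x\in\PP^d_{\bar k}\mid v(x)\in N\}.$$
This set is defined by forms. The empty set has infinite codimension. By
semicontinuity of fiber dimension, each condition $\codim Z_p(N)\geq j$
is open. We need the following observation.

\smallskip
$(\star)$ {\it Let $N\subset M_n$ be good, and suppose that
$\codim Z_p(M_{n-1})\geq j-1$ and $\codim Z_p(N^i)\geq j$. If $p'$ is
obtained from $p$ by a general $i$-move, then $\codim Z_{p'}(N)\geq j$.}
\smallskip

To see this, note that $Z_{p'}(N)\subset Z_p(M_{n-1})$. Fix
$x\in Z_p(M_{n-1})\setminus Z_p(N^i)$. By (\ref{finite}), the forms $a$
for which $x\in Z_{p'}(N)$ lie in finitely many affine hyperplanes.
Counting the dimension of the set of such pairs $(x,a)$ shows that
$Z_{p'}(N)\setminus Z_p(N^i)$ has codimension at least $j$ for general
$a$. This proves $(\star)$.

For $e\geq0$ let
$$\cG_e=\{p\mid \codim Z_p(M_{e+j})\geq j\text{ for }1\leq j\leq c\}.$$
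By (\ref{low}), $\cG_0$ is the set of admissible states. If $p$ is
reached from an initial state in at most $e$ moves, then $Z_p(M_{e+1})$
is empty, since $v_0\notin M_1$. So our admissible state is joined to an
initial state in some $\cG_e$. It remains to show that two states of
$\cG_e$ that are joined in $\cG_{e+1}$ are joined in $\cG_e$.

For $1\leq j\leq c$, list the words of length $e+j$ as
$\bj_1,\ldots,\bj_{m_j}$. For $0\leq b\leq m_j$ put
$$N_{j,b}=M_{e+j}\cap N_{\bj_1}\cap\cdots\cap N_{\bj_b}.$$
Thus $N_{j,0}=M_{e+j}$ and $N_{j,m_j}=M_{e+j+1}$. Let $\cG_{j,b}$
consist of the $p\in\cG_{e+1}$ such that
$$\codim Z_p(M_{e+l})\geq l\ \text{ for }l<j,\qquad
\codim Z_p(N_{j,b})\geq j.$$
These sets form a chain
$$\cG_{e+1}=\cG_{1,m_1}\supset\cdots\supset\cG_{1,0}=\cG_{2,m_2}
\supset\cdots\supset\cG_{c,0}=\cG_e.$$
Each is open, and each is stable by $(\star)$ and the inclusion
$N^i\subset N$. Write $\bj_b=i\bj$. Since
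$N_{j,b-1}\subset M_{e+j}\subset N_\bj$, we have
$(N_{j,b-1})^i\subset N_{j,b}$. By $(\star)$, a general $i$-move takes
each state of $\cG_{j,b}$ into $\cG_{j,b-1}$. Now apply
Lemma~\ref{push} at each step of the chain.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a standard graded polynomial ring over an infinite field, and
let $I$ be a homogeneous ideal such that $I_\m$ is licci. Then there are
homogeneous ideals $I=I_0,I_1,\ldots,I_N$, the last a complete
intersection, such that each $I_j$ is linked to $I_{j+1}$ by a regular
sequence that is part of a minimal homogeneous generating set of $I_j$.
In particular, $I$ is homogeneously licci.
\end{thm}

\begin{proof}
We use induction on $\nu(I)=\mu(I)+\type(I)$, and may assume that $I$ is
not a complete intersection. In the notation of
Proposition~\ref{state}, $\nu(I)=c+r+t$. Call a proper ideal
{\it accessible} if it is obtained from $I$ by links of the required
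kind. If some accessible ideal has smaller $\nu$, we are done. Suppose
that none does.

By Propositions \ref{state} and \ref{connect}, a sequence of admissible
states leads from one with $I(v)=I$ to an initial state. Suppose that
$I(v)$ is accessible for a state in this sequence. We have
$\mu(I(v))\leq c+r$, and $\type(I(v))\leq t$ by Lemma~\ref{link}. Both
must be equalities, so $(f,g)$ generates $I(v)$ minimally. As $r\geq1$,
the link $J(v)$ is proper, and hence accessible. In the same way, if
$J(v)$ is accessible then so is $I(v)$. Every move preserves one of the
two ideals, so both are accessible throughout the sequence. This
contradicts $I(v_0)=S$.
\end{proof}

We record two consequences for later use. The first is well known in the
local setting, and the second slightly sharpens \cite[5.13]{HU87}.

\begin{cor}\label{numer}
Let $I\subset S$ be a licci homogeneous ideal of height $c\geq2$.
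\begin{enumerate}
\item[(a)] A general Artinian reduction of $I$ is licci and has the same
minimal degrees as $I$.
\item[(b)] If $a_1\leq a_2\leq\cdots$ are the degrees of the minimal
generators of $I$, then the largest shift at the end of the minimal
resolution of $S/I$ exceeds $a_1+\cdots+a_{c-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Both statements are clear for complete intersections. Otherwise take a
state $(v,\delta)$ as in Proposition~\ref{state}, with $f$ of minimal
degrees.

(a) The sequence $f$ stays regular in a general Artinian reduction, and
regular sequences lift. So the minimal degrees are unchanged. The image
of our state is an admissible state, and Proposition~\ref{connect} and
Lemma~\ref{link} link the image of $I$ to the unit ideal. The ideal just
before the first occurrence of the unit ideal is a complete
intersection.

(b) The last shifts are $b_l=\sum_j\deg f_j-\deg h_l$. Composing
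$\delta$ with reflections at the $\xi_j$ and $\eta_j$ permutes the
degrees of $(f,g)$ and fixes each $b_l$; for $\eta_1$, note that
$\deg f_c$ and all $\deg h_l$ change by the same amount. Reflections at
$\zeta_2,\ldots,\zeta_t$ permute the $b_l$. So there is a state in which
the degrees of $(f,g)$ and of $h$ are both nondecreasing. There
$\delta_i\geq0$ for $i\neq\zeta_1$, and
$\delta_{\zeta_1}=a_1+\cdots+a_{c-1}-\max b_l$. If this number were
nonnegative, every coordinate of the vector would have degree at least
$a_1>0$. This is impossible, since its image modulo $\m$ lies in
$\cO(k)$.
\end{proof}

\section{$\m$-Primary Ideals of Small Colength}

In this section $R=k[x,y,z]$ and $\m=(x,y,z)$. We write $I_p$ for the
ideal of a point $p\in\PP^2$, and $D(K)$ for the product of the minimal
degrees of a homogeneous ideal $K$. We will see that in colength at most
nine, the ideals on which minimal links make no progress are not licci.
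Nearly all of them are covered by one lemma.

\begin{lemma}\label{notlicci}
Let $\fa\subset R$ be an $\m$-primary complete intersection and let
$u\in\m$. Let $\varphi$ be an $e\times(e+1)$ matrix with $e\geq2$, with
entries in $\m$ and first row in $\fa$. If $K=u\fa+I_e(\varphi)$ is
$\m$-primary, then $K$ is not licci.
\end{lemma}

\begin{proof}
Form a polynomial ring $P$ over $R$ by adjoining variables
$A=(A_1,A_2,A_3)$ and $T$, a generic $3\times(e+1)$ matrix $B$, and a
generic $(e-1)\times(e+1)$ matrix $Y$. Let $\Phi$ have first row $AB$
and remaining rows $Y$, and put $\cK=T\cdot(A)+I_e(\Phi)$. A
substitution $P\to R$ takes $(A),T,\Phi$ to $\fa,u,\varphi$. Localize at
the preimage of $\m$. There $I_e(\Phi)$ is perfect of height two, as
$I_e(\varphi)$ has height two. It lies in $(A)$ and $T$ is regular
modulo it, so there is an exact sequence
$$0\longrightarrow P/(A)\stackrel{T}{\longrightarrow}P/\cK
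\longrightarrow P/(T,I_e(\Phi))\longrightarrow0.$$
Thus $\cK$ is perfect of height three and is a deformation of $K$.

If $K$ is licci, then so is $\cK$, and so is its further localization at
$(x,y,z,A,T,Y)$. Make the flat substitution $T\mapsto T^{e-1}$. We
obtain a licci homogeneous ideal in a standard graded polynomial ring
over $k(B)$. It is generated in degree $e$, and by the exact sequence
its last shifts are among $e+2$ and $2e$. This contradicts
Corollary~\ref{numer}(b).
\end{proof}

\begin{prop}\label{small}
Assume that $k$ is algebraically closed. Let $K\subset\m^2$ be a licci
homogeneous $\m$-primary ideal of colength $n\leq9$, with $D(K)\geq2n$.
Then $K$ has a minimal link $J$ with $D(J)<D(K)$.
\end{prop}

\begin{proof}
Let $h=(1,3,h_2,\ldots,h_s)$ be the Hilbert function of $R/K$, and let
$d_1,d_2,d_3$ be the minimal degrees of $K$. Then $d_1=2$ and
$d_3\leq s+1$. Also $s\geq2$, by Corollary~\ref{numer}(b). We first show
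that
\begin{equation}\label{socle}
l\m\not\subset K\quad\text{for every nonzero linear form }l.
\end{equation}
Otherwise we may write $K=x\m+K_0R$ with $K_0\subset k[y,z]$. By
Lemma~\ref{notlicci} and the Hilbert--Burch theorem, $K_0$ is a complete
intersection, say of degrees $a,b$. Then $n=ab+1$ and
$D(K)\leq2ab<2n$, a contradiction.

\smallskip
{\it Case 1: $d_2\geq3$.} If $K$ contains only one quadric, then
$h=(1,3,5)$ and all last shifts equal $5=2+3$, contrary to
Corollary~\ref{numer}(b). So $K_2=x\Lambda$ for a space $\Lambda$ of
linear forms, which has dimension two by (\ref{socle}). Hence $h$ is
$(1,3,4)$ or $(1,3,4,1)$.

Suppose that $x\m^2\subset K$. Then $K=(x\Lambda)+x\m^2+K_0R$, where
$K_0\subset k[y,z]$ has at least three minimal generators of degree
three. If $x\notin\Lambda$, we may take $\Lambda=\langle y,z\rangle$,
and Lemma~\ref{notlicci} with $\fa=(y,z,x^2)$ shows that $K$ is not
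licci. If $\Lambda=\langle x,y\rangle$, replace it by
$\langle x+\tau z,y\rangle$. This gives a flat family over $k[\tau]$
whose generic member is of the previous kind, so again $K$ is not licci.

Therefore $x\m^2\not\subset K$ and $h=(1,3,4,1)$. If
$\Lambda\m^2\subset K$, then $x\notin\Lambda$ and in suitable
coordinates $K=x(y,z,x^3)+(y,z)^3$, which Lemma~\ref{notlicci} excludes.
So $\Lambda$ has a basis $a,b$ with $a\notin(x)$ and
$a\m^2\not\subset K$. The cubics of $K$ have no common zero. Indeed, a
common zero $p$ would give $K_3=(I_p)_3$, and either $x\in I_p$ or
$\Lambda\subset I_p$.

As $K_3$ has codimension one in $R_3$, it maps onto both $(R/(x))_3$ and
$(R/(a))_3$. Choose general $c_1,c_2\in K_3$. They are linearly
independent modulo $(a,xb)$, and $C=(xa,c_1,c_2)$ defines a minimal link
$J=C:K$ with Hilbert function $(1,3,4,1)$. We claim that the two
quadrics of $J$ are coprime. If not, there is a linear form $l$ such
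that either $al\in J$ and $l\notin(x)$, or $xl\in J$ and $l\notin(a)$.
In the first case $lK\subset(x,c_1,c_2)$. Then $l$ kills the cubics of
the Gorenstein algebra $R/(x,c_1,c_2)$ of socle degree four, which is
impossible. In the second case $lxb\in(a,c_1,c_2)$ while
$lxb\notin(a)$, contrary to the choice of $c_1,c_2$. This proves the
claim, and so $D(J)\leq2\cdot2\cdot4<18=D(K)$.

\smallskip
{\it Case 2: $d_2=2$.} Now $5\leq n\leq2d_3$, so the quadrics of $K$
have a common zero. Then $h_2\geq2$ by (\ref{socle}). If $h_2=h_3=2$,
Gotzmann's persistence theorem \cite{Go} shows that $K_2$ consists of
all quadrics through a scheme of length two. Such a scheme lies on a
line, which again contradicts (\ref{socle}).

If $d_3\leq s$, then $s+4\leq n\leq\min\{9,2s\}$, so $h$ is
$(1,3,2,1,1)$ or $(1,3,2,1,1,1)$. Persistence then gives a common zero
of $K_s$, contrary to $d_3\leq s$. Thus $d_3=s+1$, and
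$K_{\leq s}\subset I_p$ for some point $p$. From
$n\leq\min\{9,2s+2\}$ and Macaulay's bound we get
$$h_2\in\{2,3\},\qquad h_j=1\ \text{ for }3\leq j\leq s,$$
with $s\geq3$ if $h_2=3$. In particular $K_j=(I_p)_j$ for
$3\leq j\leq s$.

Let $q_1,q_2\in K_2$ be coprime. Extend them to a complete intersection
$C=(q_1,q_2,F)\subset K$ with $\deg F=s+1$, and put $J=C:K$. Suppose
that $D(J)\geq D(K)$. Then $J_{\leq s}$ has a zero $p'\in V(q_1,q_2)$,
and $J\subset I_{p'}+\m^{s+1}=I_{p'}+(F)$. It follows that $K=C:J$
contains
\begin{equation}\label{H}
H=(q_1,q_2):I_{p'}=(q_1,q_2,\Delta).
\end{equation}
Here $\Delta$ is the determinant of a matrix expressing $q_1,q_2$ in the
two generators of $I_{p'}$. The ideal $H$ is perfect of height two,
generated by the maximal minors of a $2\times3$ matrix of linear forms,
and $R/H$ has Hilbert function $1,3,3,\ldots$. It suffices to find
$q_1,q_2$ for which no ideal (\ref{H}) lies in $K$.

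If $h_2=3$, any choice works. For suppose $H\subset K$. Then $H_2=K_2$.
As $H\subset I_p$, we may assume that the first row of its matrix lies
in $I_p$. Let $l$ be a linear form that is regular modulo $H$.
Multiplication by $l$ is bijective on $R/H$ in positive degrees, and
comparison of each degree gives $K=l^2(I_p+(l^{s-1}))+H$. This
contradicts Lemma~\ref{notlicci}.

If $h_2=2$, write $I_p=(x,y)$. Then $K_2$ is the kernel of a linear
functional $Q$ on $(I_p)_2$. If the pairing induced by $Q$ on
$\langle x,y\rangle$ is nondegenerate, then $K_2\cap k[x,y]$ is spanned
by two coprime quadrics. For this choice $p'=p$ and
$H=(x,y)^2\not\subset K$. Otherwise we may assume $Q(xy)=Q(y^2)=0$. By
(\ref{socle}), $Q(yz)\neq0$. Adding a multiple of $y$ to $x$, we arrange
that $Q(xz)=0$, and then $Q(x^2)\neq0$ by (\ref{socle}). After
rescaling, $q_1=xz$ and $q_2=x^2-yz$ lie in $K$. Their common zeros are
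$V(x,y)$ and $V(x,z)$, for which $\Delta$ is $z^2$ and $yz$ respectively,
up to sign. Neither lies in $K$.
\end{proof}

\section{The Sharp Bound in $\PP^d$}

We can now determine the degrees in which minimal links may fail.

\begin{thm}\label{ten}
Let $k$ be an infinite field and let $d\geq3$.
\begin{enumerate}
\item[(a)] Every licci homogeneous ideal of $S=k[x_0,\ldots,x_d]$ of
height three and degree $n\leq9$ is minimally homogeneously licci.
\item[(b)] For every $n\geq10$ there is a reduced union of $n$ linear
subspaces of codimension three in $\PP^d_k$ that is homogeneously licci,
but not minimally homogeneously licci.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $I$ be such an ideal. We use induction on $n$, stopping whenever
a complete intersection appears. If $I$ contains a linear form $l$, the
minimal links of $I/(l)$ lift to minimal links of $I$. The ideal $I/(l)$
is perfect of height two, so Gaeta's theorem applies: each minimal link
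lowers its number of generators.

Assume that $I$ contains no linear form. If $D(I)<2n$, a minimal link
has degree $D(I)-n<n$. Otherwise let $K\subset\m^2$ be a general
Artinian reduction of $I$. By Corollary~\ref{numer}(a) it is licci and
has the same minimal degrees as $I$. Proposition~\ref{small} gives, over
$\bar k$, a complete intersection $C\subset K$ of these degrees with
$D(C:K)<D(K)$. This is an open condition on the generators of $C$,
because the ideals $C:K$ have constant Hilbert function. So $C$ can be
chosen over $k$. Lifting it to $I$ gives a minimal link $J$ with
$D(J)<D(I)$. A minimal link of $J$ has degree $n-D(I)+D(J)<n$, and
induction applies.

(b) We use the construction and method of \cite[Theorem 3.2]{HMNU},
outside the numerical range treated there. Put $a=n-6\geq4$. Choose
$a+6$ linear forms, any four of them independent. Call six of them
$l_0,\ldots,l_5$, and let $F$ be the product of the others. Set
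$G_2=l_1l_3$, $G_3=l_2l_4l_5$, and
$$I=l_0\cdot(l_1,l_2,F)+(G_2,G_3)=(l_1,l_2,F)\cap(l_0,G_2,G_3).$$
This ideal defines a reduced union of $a+6$ linear subspaces. The links
by $(G_2,G_3,l_0F)$ and $(G_2,G_3,F)$ take it to $(l_1,l_2,F)$, so it is
homogeneously licci.

Let $\mathcal C$ be the class of homogeneous ideals of height three that
contain a regular sequence of degrees $2,2,a+1$ and have a free
resolution, possibly not minimal, of the form
$$0\to
\begin{array}{c}S(-b-3)\\ \oplus\\ S(-a-3)\end{array}
\to
\begin{array}{c}S(-3)^2\oplus S(-b-1)\\ \oplus\\
S(-b-2)\oplus S(-a-2)^2\end{array}
\to
\begin{array}{c}S(-2)^3\oplus S(-b)\\ \oplus\\ S(-a-1)\end{array}
$$
for some $b$ with $3\leq b\leq a-1$. The exact sequence
$$0\to S/(l_1,l_2,F)(-1)\to S/I\to S/(l_0,G_2,G_3)\to0$$
gives such a resolution of $I$ with $b=3$. As $l_0l_2$ and $G_2$ are
coprime, $I\in\mathcal C$.

Let $I'\in\mathcal C$. Neither $S(-2)^3$ nor $S(-a-3)$ can cancel, and
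$a+3>6$, so $I'$ is not a complete intersection. If its minimal degrees
were not $2,2,a+1$, it would contain a regular sequence of degrees
$2,2,b$, because $I'_{\leq a}=I'_{\leq b}$. The degree sum of a complete
intersection properly contained in $I'$ exceeds every last shift in the
minimal resolution of $I'$ \cite[Remark 3.1]{HMNU}. This would give
$b+4>a+3$, which is false.

So every minimal link of $I'$ uses three minimal generators, of degrees
$2,2,a+1$. The mapping cone \cite{PS}, after these three generators are
split off, is the displayed resolution with $b$ replaced by $a+2-b$.
This number again lies between $3$ and $a-1$. Thus $\mathcal C$ is
closed under minimal links and contains no complete intersection.
\end{proof}

\begin{cor}
Let $k$ be an infinite field. There is a set of $n$ $k$-rational points
in $\PP^3_k$ that is homogeneously licci, but not minimally
homogeneously licci, if and only if $n\geq10$.
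\end{cor}

\begin{remark}
Embedding $\PP^d$ linearly in a larger projective space turns the
examples of Theorem~\ref{ten}(b) into reduced examples of every degree
$n\geq10$ in every codimension $c\geq3$. We have proved that $10$ is the
least possible degree only for $c=3$.
\end{remark}

\end{document}
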